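\documentclass{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{cormain}{Corollary \ref{cor:main}}
\newtheorem*{thmcentral}{Theorem \ref{thm:central}}
\newtheorem*{thmnull}{Theorem \ref{thm:null}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\ncl}{ncl}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title[Equational Noetherianity in $n$ Variables]{Equational Noetherianity in $n$ Variables and Central Extensions of Subgroups of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

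\begin{abstract}
A group is $n$-equationally Noetherian if every system of equations over it in $n$ variables is equivalent to a finite subsystem. For every $n\ge 1$, we construct a finitely generated torsion-free group which has this property for $n$ but not for $n+1$. In particular, a group with Noetherian verbal topology need not be equationally Noetherian, or even Hopfian. This answers a question of Baumslag, Myasnikov and Remeslennikov within the class of finitely generated groups. The examples are central extensions of subgroups of hyperbolic groups, and the proof studies the maps induced on second homology by a Makanin--Razborov diagram.

We use the same groups to show that the Nullstellensatz of Kharlampovich and Myasnikov does not extend from free groups to torsion-free linear hyperbolic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

In algebraic geometry over groups, the role of Hilbert's basis theorem is played by equational Noetherianity: the property that any system of equations in finitely many variables is equivalent to a finite subsystem. It provides the decomposition of algebraic sets into irreducible components \cite{BMR1}, underlies the theory of limit groups \cite{KM, Sela1}, and implies the Hopf property for finitely generated groups \cite{Sela7, GH}. It holds for linear groups \cite{Bry, Guba, BMR1}, for hyperbolic groups \cite{Sela7, WR} and for finitely generated abelian-by-polycyclic groups \cite{Val}.

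The definition consists of one condition for each number of variables. Call a group $G$ \emph{$n$-equationally Noetherian} if it satisfies the condition for systems in $n$ variables with coefficients in $G$. For $n=1$, this says that the verbal (or Zariski) topology of $G$, studied by Bryant \cite{Bry}, is Noetherian. The following question goes back to Baumslag, Myasnikov and Remeslennikov \cite{BMR1}.

\begin{prob}\label{prob:1}
Is every $1$-equationally Noetherian group equationally Noetherian?
\end{prob}

For arbitrary algebraic structures, the number of variables does matter, see Kotov \cite{Kot}. For groups, the usual examples fail the condition in a single variable. This is the case for the wreath products of a non-abelian group by an infinite group considered in \cite{BMRom}, since they contain infinite descending chains of centralisers. The question has also been considered for nilpotent groups of class two, where a counterexample must be infinitely generated. We claim no priority for infinitely generated examples. Our concern is with finitely generated groups, for which we know of no earlier example, and with all values of $n$.

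Our main result is that no bounded number of variables suffices.

\begin{thmmain}
For every $n\ge 1$, there exist $(n+1)$-generated groups $G$ and $G'$ which are $n$-equationally Noetherian but not $(n+1)$-equationally Noetherian, and such that
\begin{enumerate}
\item $G$ is torsion-free and non-Hopfian;
\item $G'$ is a central extension of a subgroup of some $\GL_m(\BZ)$ with kernel of order $2$.
\end{enumerate}
\end{thmmain}

The number of generators in (1) is the least possible, see Lemma \ref{lem:hopf}. The case $n=1$ gives a negative answer to Problem \ref{prob:1}.

\begin{cormain}
There exists a $2$-generated torsion-free group whose verbal topology is Noetherian and which is neither Hopfian nor equationally Noetherian.
\end{cormain}

We do not know whether there are finitely presented examples.

The failure of Noetherianity comes from a device of P.~Hall \cite{Hall}, also used by Abels \cite{Ab}: one factors out a central subgroup that is mapped properly into itself by an automorphism. The difficulty is to hide this phenomenon from all systems in $n$ variables, whatever their coefficients. The following theorem, which is the main technical result of the paper, does so.

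\begin{thmcentral}
Let $N$ be a non-trivial finitely generated subgroup of a torsion-free hyperbolic group. Suppose that $N$ does not split over a cyclic subgroup and that all $n$-generated subgroups of $N$ are free. Then every central extension of $N$ is $n$-equationally Noetherian.
\end{thmcentral}

Let us explain the idea. A solution of a system over $N$ is a retraction $h:L\to N$, where $L$ is generated by $N$ and $n$ further elements. If we lift this solution to a central extension, the equations take central values. Up to finitely many parameters, these values are determined by $h_*:H_2(L)\to H_2(N)$. The Makanin--Razborov diagram of Sela \cite{Sela7} writes $h$ as a composition of fixed epimorphisms, modular automorphisms and a terminal homomorphism. Modular automorphisms fix a subgroup of the second homology with finitely generated quotient. The terminal homomorphism is defined on the free product of $N$ and an $n$-generated group, and the second factor has free image, so it contributes nothing to homology. Hence $h_*$ varies in only finitely many directions, and the theorem follows from the ascending chain condition in a finitely generated abelian group.

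We obtain a suitable group $N$ from the Rips construction \cite{Rips}, and control its $n$-generated subgroups by the method of Arzhantseva and Ol'shanskii \cite{AO}. It has $n+1$ generators, and an automorphism of $N$ acts on $H_2(N)$ as a shift.

The construction also applies to the Nullstellensatz. Kharlampovich and Myasnikov \cite{KM} proved that an irreducible system over a free group is equivalent to a finite system $T$ whose radical is the least isolated normal subgroup $\sqrt T$ containing $T$. Baumslag, Myasnikov and Remeslennikov proposed that the same holds over every torsion-free linear group \cite[Problem 14.22]{Kour}. It does not.

\begin{thmnull}
There exist a torsion-free hyperbolic group $\Gamma$, linear over $\BZ$, and an irreducible system $S$ in two variables over $\Gamma$ such that $R(T)\ne\sqrt T$ for every finite system $T$ equivalent to $S$.
\end{thmnull}

\subsection*{Organization of the paper}
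Sections \ref{sec:2} and \ref{sec:3} contain the terminology and the results on hyperbolic groups that we use.

In Section \ref{sec:4}, we study the action of retractions on second homology, and in Section \ref{sec:5} we deduce Theorem \ref{thm:central}.

In Section \ref{sec:6}, we construct a group $N$ satisfying the hypotheses of that theorem. In Section \ref{sec:7}, we prove the main result using quotients of the universal central extension of $N$. The last section treats the Nullstellensatz.

\section{Algebraic geometry over groups}\label{sec:2}

In this section we fix our terminology, which follows \cite{BMR1}. Throughout the paper, homology has integer coefficients, the trivial group counts as cyclic, and $n$-generated means generated by at most $n$ elements.

Let $G$ be a group, let $X=\{x_1,\dots,x_n\}$ and put $G[X]=G*F(X)$. A \emph{system} in $n$ variables is a subset $S$ of $G[X]$. Its \emph{algebraic set} and its \emph{radical} are
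$$
V(S)=\{p\in G^n\mid s(p)=1 \hbox{ for all } s\in S\},\qquad
R(S)=\{w\in G[X]\mid w(p)=1 \hbox{ for all } p\in V(S)\}.
$$
Two systems are \emph{equivalent} if they have the same algebraic set. The system $S$ is \emph{irreducible} if $V(S)$ is non-empty and is not a finite union of proper algebraic subsets.

\begin{defn}
The group $G$ is \emph{$n$-equationally Noetherian} if every system in $n$ variables is equivalent to a finite subsystem. It is \emph{equationally Noetherian} if this holds for all $n$.
\end{defn}

Both properties pass to subgroups. The next two lemmas are well known. We include the first in order to keep track of the number of variables.

\begin{lem}\label{lem:hopf}
An $n$-generated $n$-equationally Noetherian group $G$ is Hopfian.
\end{lem}
\begin{proof}
Let $\pi:F(X)\to G$ be an epimorphism and suppose that $\theta:G\to G$ is surjective but not injective. The subgroups $K_j=\ker(\theta^j\circ\pi)$ increase strictly with $j$. A finite subsystem of $S=\bigcup_j K_j$ lies in some $K_j$. The tuple $\theta^j(\pi(X))$ satisfies $K_j$ but not $S$.
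\end{proof}

A group $C$ containing $G$ is \emph{$G$-discriminated by $G$} if, for every finite subset of $C\smallsetminus\{1\}$, some retraction $C\to G$ kills no element of this subset. We write $\ncl\langle S\rangle$ for the normal closure of $S$.

\begin{lem}\label{lem:disc}
If $G[X]/\ncl\langle S\rangle$ contains $G$ and is $G$-discriminated by $G$, then $R(S)=\ncl\langle S\rangle$ and $S$ is irreducible.
\end{lem}
\begin{proof}
Retractions correspond to points of $V(S)$, which gives the first claim. Given proper algebraic subsets $V_1,\dots,V_k$ of $V(S)$, choose $w_i\notin R(S)$ vanishing on $V_i$. A retraction that kills no $w_i$ defines a point of $V(S)$ outside $V_1\cup\dots\cup V_k$.
\end{proof}

\section{Makanin--Razborov diagrams}\label{sec:3}

In this section we state two structure theorems in the form in which we need them. Let $\Gamma$ be a torsion-free hyperbolic group. Recall that abelian subgroups of $\Gamma$ are cyclic and that maximal ones are malnormal.

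\begin{defn}
An \emph{admissible decomposition} of a group $L$ is a decomposition as a finite graph of groups, with some of the vertices designated as \emph{rigid}, such that
\begin{itemize}
\item every edge group is finitely generated abelian, possibly trivial;
\item every non-rigid vertex group is finitely generated abelian or is the fundamental group of a compact surface.
\end{itemize}
Given such a decomposition, $\Mod(L)$ denotes the group of automorphisms of $L$ whose restriction to each rigid vertex group is conjugation by an element of $L$.
\end{defn}

A $\Gamma$-limit group has an admissible decomposition, obtained by refining a Grushko decomposition by the abelian JSJ decompositions of the one-ended factors. The corresponding group $\Mod(L)$ contains the usual modular group, see \cite{Sela7, WR}. The following theorem is due to Sela \cite{Sela7}. Our formulation follows Weidmann and Reinfeldt \cite{WR}.

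\begin{thm}\label{thm:MR}
The group $\Gamma$ is equationally Noetherian. Moreover, for every finitely generated group $L$ there are finitely many sequences of epimorphisms, called branches,
$$
L\xrightarrow{\pi_1}L_1\xrightarrow{\pi_2}\cdots\xrightarrow{\pi_k}L_k,
$$
in which $L_1,\dots,L_{k-1}$ carry admissible decompositions, with the following property. Every homomorphism $h:L\to\Gamma$ can be written, for one of the branches, as
\begin{equation}\label{eq:MR}
h=\psi\circ\pi_k\circ\alpha_{k-1}\circ\pi_{k-1}\circ\dots\circ\alpha_1\circ\pi_1,
\end{equation}
where $\alpha_j\in\Mod(L_j)$ and $\psi:L_k\to\Gamma$ is injective on each non-cyclic freely indecomposable free factor of $L_k$.
\end{thm}

We also use the canonical JSJ decomposition. The next statement is a special case of a theorem of Guirardel and Levitt on torsion-free CSA groups \cite[Theorem 9.5]{GL}. It does not require finite presentability.

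\begin{thm}\label{thm:JSJ}
Let $N$ be a finitely generated one-ended subgroup of $\Gamma$. Then $N$ acts cocompactly, with infinite cyclic edge stabilisers, on a tree that is invariant under all automorphisms of $N$. If this tree is a point, then either $N$ does not split over a cyclic subgroup or $N$ is the fundamental group of a compact surface.
\end{thm}

\section{Retractions and second homology}\label{sec:4}

The aim of this section is to show that retractions onto $N$ vary very little in homology. Here and in Section \ref{sec:5}, $N$ is a non-trivial finitely generated subgroup of a torsion-free hyperbolic group $\Gamma$ such that
\begin{itemize}
\item[(N1)] $N$ does not split over a cyclic subgroup;
\item[(N2)] every $n$-generated subgroup of $N$ is free.
\end{itemize}
By (N1), the group $N$ is not abelian, not free and not a closed surface group.

We call a subgroup $A$ of an abelian group $B$ \emph{large} if $B/A$ is finitely generated. Preimages and finite intersections of large subgroups are large.

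\begin{lem}\label{lem:mod}
Let $L$ be a group with an admissible decomposition.
\begin{enumerate}
\item There is a large subgroup $A(L)$ of $H_2(L)$ on which $\Mod(L)$ acts trivially.
\item If $N'<L$ is isomorphic to $N$, then each element of $\Mod(L)$ restricts on $N'$ to conjugation by an element of $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A(L)$ be generated by the images of $H_2(L_v)$, where $L_v$ runs over the rigid vertex groups. Inner automorphisms act trivially on homology, so $\Mod(L)$ fixes $A(L)$ pointwise. Consider the Mayer--Vietoris sequence of the decomposition \cite[Chapter VII]{Brown},
$$
\bigoplus_v H_2(L_v)\longrightarrow H_2(L)\longrightarrow\bigoplus_e H_1(L_e).
$$
The last term is finitely generated, and so is $H_2(L_v)$ for every non-rigid vertex $v$. Hence $A(L)$ is large.

The group $N'$ acts on the Bass--Serre tree with abelian, and therefore cyclic, edge stabilisers. Since $N'$ is finitely generated and satisfies (N1), it fixes a vertex. A subgroup of a non-rigid vertex group is abelian, free or a closed surface group. Thus $N'$ is conjugate into a rigid vertex group, and (2) follows.
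\end{proof}

\begin{prop}\label{prop:H2}
Let $L$ be a group generated by its subgroup $N$ and $n$ further elements. There is a large subgroup $A$ of $H_2(L)$ such that the retractions $h:L\to N$ induce only finitely many different homomorphisms $h_*|_A:A\to H_2(N)$.
\end{prop}
\begin{proof}
We regard retractions as homomorphisms to $\Gamma$ and apply Theorem \ref{thm:MR}. As there are finitely many branches, it suffices to fix a branch through which some retraction factors, and to find a large subgroup on which all retractions factoring through this branch agree. Put $q_j=\pi_j\circ\dots\circ\pi_1$ and
$$
A=\bigcap_{j=1}^{k-1}(q_j)_*^{-1}\big(A(L_j)\big),
$$
with $A=H_2(L)$ if $k=1$. This is a large subgroup of $H_2(L)$.

Let $h$ be a retraction written in the form (\ref{eq:MR}). Define epimorphisms $f_j:L\to L_j$ by $f_1=\pi_1$ and $f_{j+1}=\pi_{j+1}\circ\alpha_j\circ f_j$, so that $h=\psi\circ f_k$. Each $f_j$ is injective on $N$, because $h$ is. By induction on $j$, the two parts of Lemma \ref{lem:mod} give
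\begin{itemize}
\item[(a)] $(f_j)_*=(q_j)_*$ on $A$;
\item[(b)] $f_j|_N$ and $q_j|_N$ differ by an inner automorphism of $L_j$.
\end{itemize}
By (a), we have $h_*=\psi_*\circ(q_k)_*$ on $A$. It remains to show that $\psi_*:H_2(L_k)\to H_2(N)$ does not depend on $h$. Note that $\psi(L_k)=h(L)=N$.

By (b), the map $q_k$ is injective on $N$ and $\psi\circ q_k|_N$ is an inner automorphism of $N$. The subgroup $q_k(N)$ is non-cyclic and freely indecomposable. By the theorems of Grushko and Kurosh, we can write $L_k=P*Q$, where $P$ is non-cyclic, freely indecomposable and contains $q_k(N)$. We choose this decomposition independently of $h$. We have
$$
H_2(L_k)=H_2(P)\oplus H_2(Q).
$$

The map $\psi$ is injective on $P$, and $\psi(P)\subseteq N=\psi(q_k(N))$. Therefore $P=q_k(N)$. Since $\psi\circ q_k|_N$ is inner, the restriction of $\psi_*$ to $H_2(P)$ is the inverse of the isomorphism $(q_k|_N)_*:H_2(N)\to H_2(P)$.

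The group $Q\simeq L_k/\ncl\langle q_k(N)\rangle$ is $n$-generated. By (N2), its image $\psi(Q)$ is free, so $\psi_*$ vanishes on $H_2(Q)$. Hence $\psi_*$ is determined by the branch.
\end{proof}

\section{Central extensions}\label{sec:5}

We now pass from homology to equations. In the following theorem, the kernel of the extension is an arbitrary abelian group.

\begin{thm}\label{thm:central}
Let $N$ be a non-trivial finitely generated subgroup of a torsion-free hyperbolic group. Suppose that $N$ does not split over a cyclic subgroup and that all $n$-generated subgroups of $N$ are free. Then every central extension of $N$ is $n$-equationally Noetherian.
\end{thm}
\begin{proof}
Let $1\to Z\to G\to N\to 1$ be a central extension, and let $|X|=n$. Suppose that a system $S\subseteq G[X]$ is not equivalent to a finite subsystem. Then we can choose inductively $s_1,s_2,\ldots\in S$ and $p_1,p_2,\ldots\in G^n$ such that
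\begin{equation}\label{eq:chain}
s_j(p_i)=1\ \hbox{ for } j<i,\qquad s_i(p_i)\ne 1.
\end{equation}
Denote by $\bar s_j\in N[X]$ and $\bar p_i\in N^n$ their images. The group $N$ is equationally Noetherian by Theorem \ref{thm:MR}, so the system $\{\bar s_j\mid j\ge 1\}$ is equivalent to its first $m_0$ equations for some $m_0$. Thus $\bar s_j(\bar p_i)=1$ for all $j$ and all $i>m_0$. From now on $i>m_0$.

Put
$$
L=N[X]/\ncl\langle \bar s_1,\bar s_2,\dots\rangle.
$$
Evaluation at $\bar p_i$ shows that $N$ embeds in $L$ and defines a retraction $h_i:L\to N$. Let $A<H_2(L)$ be the large subgroup given by Proposition \ref{prop:H2}.

Let $K$ be the kernel of $G[X]\to L$ and let $B=K/[K,G[X]]$, an abelian group that we write additively. The group $K$ contains $Z$ and all the $s_j$. Denote their images in $B$ by $\bar Z$ and $b_j$. Evaluation at $p_i$ is a homomorphism $G[X]\to G$ covering $h_i$. It maps $K$ into the central subgroup $Z$, and so induces a homomorphism
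$$
c_i:B\to Z,\qquad c_i(b_j)=s_j(p_i).
$$
Evaluation fixes the coefficients, so the restriction of $c_i$ to $\bar Z$ is independent of $i$.

The five-term homology sequence \cite[Chapter VII]{Brown} of the epimorphism $G[X]\to L$ contains the exact segment
\begin{equation}\label{eq:five}
H_2(L)\xrightarrow{\ \partial\ }B\longrightarrow H_1(G[X]).
\end{equation}
The sequence of $G\to N$ similarly provides a map $\partial':H_2(N)\to Z$. By naturality,
\begin{equation}\label{eq:nat}
c_i\circ\partial=\partial'\circ(h_i)_*.
\end{equation}

We claim that $B_0=\partial A+\bar Z$ is large in $B$. By (\ref{eq:five}), the group $B/(\partial H_2(L)+\bar Z)$ embeds into the quotient of $H_1(G[X])$ by the image of $Z$. This quotient is $H_1(N[X])$, which is finitely generated. The group $(\partial H_2(L)+\bar Z)/B_0$ is a quotient of $H_2(L)/A$, which is finitely generated as well. This proves the claim.

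It follows that there exists $m\ge m_0$ such that every $b_j$ lies in $B_0+\langle b_1,\dots,b_m\rangle$. By Proposition \ref{prop:H2}, there are indices $m<i<i'$ such that $(h_i)_*$ and $(h_{i'})_*$ agree on $A$. By (\ref{eq:nat}), the maps $c_i$ and $c_{i'}$ agree on $B_0$. By (\ref{eq:chain}), both of them vanish on $b_1,\dots,b_m$. Hence they agree on $b_i$, and
$$
s_i(p_i)=c_i(b_i)=c_{i'}(b_i)=s_i(p_{i'})=1.
$$
This contradicts (\ref{eq:chain}).
\end{proof}

\section{The Rips construction}\label{sec:6}

In this section we construct a group $N$ with properties (N1) and (N2). Fix $n\ge 1$ and put $d=n+1$. Choose $0<\mu<1$ and define $\lambda$ so that
$$
(2d)^{\mu}(n/d)^{1/4}<1,\qquad \lambda=\frac{\mu}{12(3n+2)}.
$$
In particular, $\lambda<1/60$.

All graphs are finite and connected, and their edges are oriented and labelled by letters. An edge traversed backwards reads the inverse letter. The \emph{rank} of a graph is the rank of its fundamental group. The vertices of degree other than $2$ divide a graph into \emph{arcs}. A circle is regarded as a single arc based at one of its vertices. Counting degrees shows that a graph of rank at most $n$ has at most $3n$ arcs if it has no vertex of degree $1$, and at most $3n+1$ arcs if it has at most two such vertices.

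\subsection*{Choice of the relators}

\begin{lem}\label{lem:words}
For every sufficiently large multiple $\ell$ of $d$, there are positive words $W_0,\dots,W_{3d}$ of length $\ell$ in the letters $a_1,\dots,a_d$ such that
\begin{itemize}
\item[(W1)] each letter occurs exactly $\ell/d$ times in each $W_j$;
\item[(W2)] no word of length $m=\lfloor\lambda\ell/4\rfloor$ occurs at two different positions in the list $W_0,\dots,W_{3d}$;
\item[(W3)] no subword of a $W_j$ of length $k=\lceil\ell/4\rceil$ labels a path in a graph of rank at most $n$ with at most $\mu\ell$ edges.
\end{itemize}
\end{lem}
\begin{proof}
Choose all the letters of all the words uniformly and independently. There are at most $(\ell+1)^d$ possible vectors of letter counts for a word, and $(\ell/d,\dots,\ell/d)$ is the most likely one. Thus (W1) holds with probability at least $(\ell+1)^{-d(3d+1)}$. It is therefore enough to show that (W2) and (W3) fail with probability exponentially small in $\ell$.

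The subwords of length $m$ at two given distinct positions coincide with probability $d^{-m}$, even if the positions overlap. There are at most $(3d+1)^2\ell^2$ pairs of positions. This deals with (W2).

In (W3), we may replace the graph by the image of the path. A path with a positive label is reduced, so its image has at most two vertices of degree $1$, and hence at most $3n+1$ arcs. The number of such graphs with at most $\mu\ell$ edges is bounded by a polynomial in $\ell$. Each of them can be oriented and labelled in at most $(2d)^{\mu\ell}$ ways.

Fix a labelled graph and a spanning tree in it. A reduced path is determined by its endpoints and by the sequence of oriented edges outside the tree that it crosses. There are at most $n$ edges outside the tree, and a path with a positive label crosses them only forwards. So the graph has at most $(\mu\ell+1)^2(k+1)n^k$ such paths of length $k$. Altogether, the probability that (W3) fails is at most a polynomial in $\ell$ times
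$$
(2d)^{\mu\ell}(n/d)^{k}\le\big((2d)^{\mu}(n/d)^{1/4}\big)^{\ell}.
$$
This is exponentially small by the choice of $\mu$.
\end{proof}

Fix such words with $\ell\ge 24/\lambda$, and define
$$
\Gamma=\langle a_1,\dots,a_d,t\mid W_0,\ a_iW_i,\ ta_it^{-1}W_{d+i},\ t^{-1}a_itW_{2d+i}\ \ (1\le i\le d)\rangle,
\qquad N=\langle a_1,\dots,a_d\rangle<\Gamma.
$$
Each of the $3d+1$ relators is cyclically reduced and has the form $uW_j$ with $|u|\le 3$. The last two families of relators show that $N$ is normal in $\Gamma$, and $\Gamma/N\simeq\BZ$ is generated by the image of $t$. We denote by $\varphi$ the automorphism of $N$ given by conjugation by $t$. By (W1), the words $W_i$ and $W_0$ have the same image in $H_1(N)$. The relators $W_0$ and $a_iW_i$ then show that $N$ is perfect.

\begin{lem}\label{lem:pieces}
A word of length at least $\lambda\ell$ has at most one occurrence in the cyclic words $r^{\pm1}$, where $r$ runs over the relators.
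\end{lem}
\begin{proof}
Since $3m+6\le\lambda\ell$, it is enough to consider two occurrences of a word $v$ of length $3m+6$. Each occurrence divides $v$ into at most two subwords of some $W_j^{\pm1}$, separated by at most three letters. Taking the common refinement, we find at most three subwords of $v$, of total length at least $3m$, each of which lies inside a word $W_j^{\pm1}$ in both occurrences. One of them has length at least $m$. It is either positive or negative, so the two occurrences have the same sign. By (W2), they coincide.
\end{proof}

Consequently, the presentation satisfies $C'(\lambda)$, no relator is a proper power, and no relator is conjugate to another one or to its inverse. Hence the presentation complex is aspherical and $\Gamma$ is a torsion-free hyperbolic group \cite{CCH, Gr, LS}. Finitely presented $C'(1/6)$ groups embed in $\GL_r(\BZ)$ for some $r$, by the work of Wise, Agol, and Haglund and Wise \cite{Wise, Agol, HW}. In particular, this holds for $\Gamma$.

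\subsection*{Subgroups of small rank}

The proof of the next lemma is the argument of Arzhantseva and Ol'shanskii \cite{AO}, adapted to our relators.

\begin{lem}\label{lem:free}
Every $n$-generated subgroup of $\Gamma$ is free.
\end{lem}
\begin{proof}
Let $D\ne 1$ be such a subgroup. Consider the graphs $\Delta$ of rank at most $n$, labelled by $a_1,\dots,a_d,t$, for which the image of $\pi_1(\Delta)\to\Gamma$ is conjugate to $D$. Choose one with the fewest edges. Then $\Delta$ has no vertex of degree $1$. It also admits no fold, since folding preserves the image and does not increase the rank. Thus reduced paths in $\Delta$ have reduced labels. We show that $\pi_1(\Delta)\to\Gamma$ is injective.

Suppose not. By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, there is a reduced path $p$ in $\Delta$ with label $v$, where $r=vy$ is a cyclic permutation of a relator or of its inverse and $|y|<3\lambda|r|$. Shortening $p$ by one edge if necessary, we may assume that $y$ is non-empty. Cut $p$ wherever it passes through an endpoint of an arc, and write $p=p_0\cdots p_s$. Each $p_i$ runs along a single arc. If $0<i<s$, then $p_i$ covers the whole arc, and if $s>0$, then $p_0$ and $p_s$ cover end segments of their arcs.

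\emph{Case 1: every $p_i$ has length less than $6\lambda|r|$.} The image of $p$ is the union of $p_0$, $p_s$ and at most $3n$ arcs, each of which is covered by some $p_i$. It has rank at most $n$. Since $|r|\le 2\ell$, it has at most $12(3n+2)\lambda\ell=\mu\ell$ edges. On the other hand, $v$ contains a subword of some $W_j^{\pm1}$ of length at least $(|v|-3)/2\ge\ell/4$. This contradicts (W3).

\emph{Case 2: some $p_j$ has length at least $6\lambda|r|$.} Suppose that $p_i$, $i\ne j$, shares an edge with $p_j$. Their common edges form a segment whose label has two different occurrences in the cyclic words $r^{\pm1}$. By Lemma \ref{lem:pieces}, this segment has length less than $\lambda|r|$. Hence $p_i$ does not cover $p_j$. It follows that $i\in\{0,s\}$ and that the common segment lies at an end of $p_j$.

Removing at most two such segments from $p_j$, we obtain a subpath $q$ of length greater than $4\lambda|r|$ whose edges are each traversed exactly once by $p$. The interior vertices of $q$ have degree $2$. None of them is an endpoint of $p$, as otherwise $p$ would traverse an edge of $q$ twice.

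Attach to $\Delta$ a new path $p'$ with label $y$, going from the end of $p$ to its beginning. Since $vy=1$ in $\Gamma$, this increases the rank by one and does not change the image of the fundamental group. The closed path $pp'$ has trivial label in $\Gamma$ and crosses $q$ exactly once. So the rest of $pp'$ joins the endpoints of $q$, avoids its interior and, suitably oriented, represents the same element of $\Gamma$ as $q$. Deleting the interior of $q$ therefore keeps the graph connected, preserves the image up to conjugacy and decreases the rank by one. As $|q|>|y|$, the resulting graph has fewer edges than $\Delta$, a contradiction.
\end{proof}

\subsection*{Homology and splittings}

The infinite cyclic cover of the presentation complex corresponding to $N$ is a $K(N,1)$. Let $\tau$ be the generator of its deck group that induces $\varphi_*$ on homology. The cellular chain groups $C_2$ and $C_1$ of the cover are free $\BZ[\tau^{\pm1}]$-modules of ranks $3d+1$ and $d+1$. Comparing the ranks, we get
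\begin{equation}\label{eq:H}
H:=H_2(N)=\ker(C_2\to C_1)\ne 0.
\end{equation}
In particular, $N$ is not free.

\begin{prop}\label{prop:N}
The group $N$ satisfies {\rm(N1)} and {\rm(N2)}.
\end{prop}
\begin{proof}
Property (N2) follows from Lemma \ref{lem:free}. If $N$ were a non-trivial free product, both factors would be $n$-generated by Grushko's theorem, and $N$ would be free. Since $N$ is torsion-free and non-cyclic, it is one-ended, and Theorem \ref{thm:JSJ} applies.

Suppose that the invariant tree has an edge. The automorphism $\varphi$ permutes the finitely many conjugacy classes of edge stabilisers. Hence some element $\gamma=gt^j$, with $g\in N$ and $j\ge1$, normalises an infinite cyclic subgroup $\langle c\rangle$ of $N$. Then $\gamma^2$ commutes with $c$. As abelian subgroups of $\Gamma$ are cyclic, a non-trivial power of $\gamma$ lies in $\langle c\rangle$. This is impossible, because $\gamma$ has non-zero image in $\Gamma/N\simeq\BZ$.

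So the tree is a point. The group $N$ is non-trivial and perfect, and hence is not the fundamental group of a compact surface. Property (N1) follows.
\end{proof}

\section{From $n$ to $n+1$ variables}\label{sec:7}

We keep the notation of Section \ref{sec:6}. Every central extension of $N$ is $n$-equationally Noetherian, and it remains to find extensions in which the property fails for $d=n+1$ variables.

Since $N$ is perfect, it has a universal central extension
$$
1\to H\to\wt N\to N\to 1,
$$
where $\wt N$ is perfect and $H=H_2(N)$, see \cite[Section 5]{Mil}. The automorphism $\varphi$ lifts to an automorphism $\wt\varphi$ of $\wt N$, which acts on $H$ as multiplication by $\tau$. Choose a tuple $\tilde a=(\tilde a_1,\dots,\tilde a_d)$ of lifts of the generators of $N$. The subgroup that it generates surjects onto $N$, so it contains $[\wt N,\wt N]=\wt N$. Thus $\tilde a$ generates $\wt N$.

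Using (\ref{eq:H}), regard $H$ as a submodule of $C_2=\BZ[\tau^{\pm1}]^{3d+1}$. For $j\ge0$, put
$$
M_j=H\cap\tau^{-j}\BZ[\tau]^{3d+1},\qquad G_j=\wt N/M_j.
$$

\begin{lem}\label{lem:Gj}
The subgroups $M_j$ form a strictly increasing chain with union $H$. The groups $G_j$ are torsion-free and isomorphic to each other.
\end{lem}
\begin{proof}
Clearly $M_j\subseteq M_{j+1}=\tau^{-1}M_j$ and $\bigcup_jM_j=H$. If $M_j=M_{j+1}$ for some $j$, then $M_j=H$. In this case $H=\tau^iH\subseteq\tau^{i-j}\BZ[\tau]^{3d+1}$ for all $i$, so $H=0$, contrary to (\ref{eq:H}).

The group $H/M_j$ embeds into the free abelian group $C_2/\tau^{-j}\BZ[\tau]^{3d+1}$. Since $N$ is torsion-free, so is $G_j$. Finally, $\wt\varphi(M_{j+1})=M_j$, so $\wt\varphi$ induces an isomorphism $G_{j+1}\to G_j$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\ge 1$, there exist $(n+1)$-generated groups $G$ and $G'$ which are $n$-equationally Noetherian but not $(n+1)$-equationally Noetherian, and such that
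\begin{enumerate}
\item $G$ is torsion-free and non-Hopfian;
\item $G'$ is a central extension of a subgroup of some $\GL_m(\BZ)$ with kernel of order $2$.
\end{enumerate}
\end{thm}
\begin{proof}
The quotient of $\wt N$ by any subgroup of $H$ is an $(n+1)$-generated central extension of $N$. It is $n$-equationally Noetherian by Theorem \ref{thm:central} and Proposition \ref{prop:N}.

Let $G=G_0$. By Lemma \ref{lem:Gj}, the group $G$ is torsion-free and the natural epimorphism $G_0\to G_1\simeq G_0$ is not injective. By Lemma \ref{lem:hopf}, $G$ is not $(n+1)$-equationally Noetherian.

We now construct $G'$. Since $C_2/H$ embeds in $C_1$, it is torsion-free. Dividing a non-zero element of $H$ by a power of $2$, we find $e\in H\smallsetminus 2C_2$. The module $C_2/2C_2$ is free over the domain $\mathbb F_2[\tau^{\pm1}]$, so the images of the elements $\tau^je$, $j\in\BZ$, are linearly independent over $\mathbb F_2$. Hence there is a homomorphism $\chi:H\to\BZ/2\BZ$ such that $\chi(\tau^je)=0$ if and only if $j\ge0$. The group $G'=\wt N/\ker\chi$ is a central extension of $N$ with kernel of order $2$, and $N<\Gamma$ is linear over $\BZ$.

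For $j\ge1$, choose a word $w_j$ in $d$ variables such that $w_j(\tilde a)=\tau^{-j}e$ in $\wt N$. Then
$$
w_j\big(\wt\varphi^{\,i}(\tilde a)\big)=\tau^{i-j}e,
$$
and this element is trivial in $G'$ precisely when $j\le i$. Therefore the system $\{w_j\mid j\ge1\}$ is not equivalent over $G'$ to a finite subsystem.
\end{proof}

The algebraic subsets of $G=G^1$ form a closed subbasis of the verbal topology. This topology is Noetherian if and only if $G$ is $1$-equationally Noetherian, see \cite{Bry, BMR1}. Taking $n=1$, we obtain the following.

\begin{cor}\label{cor:main}
There exists a $2$-generated torsion-free group whose verbal topology is Noetherian and which is neither Hopfian nor equationally Noetherian.
\end{cor}

\section{The Nullstellensatz}\label{sec:8}

In this last section we apply the groups $G_j$ to equations over the hyperbolic group $\Gamma$ itself. A normal subgroup is \emph{isolated} if the quotient by it is torsion-free. For $T\subseteq\Gamma[X]$, let $\sqrt T$ be the least isolated normal subgroup of $\Gamma[X]$ containing $T$. As $\Gamma$ is torsion-free, we have $\sqrt T\subseteq R(T)$.

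We use the fact that, for a non-abelian torsion-free hyperbolic group $\Gamma$, the free product $\Gamma*\langle y\rangle$ with an infinite cyclic group is $\Gamma$-discriminated by $\Gamma$, see \cite{BMR1, BMR2}.

\begin{thm}\label{thm:null}
There exist a torsion-free hyperbolic group $\Gamma$, linear over $\BZ$, and an irreducible system $S$ in two variables over $\Gamma$ such that $R(T)\ne\sqrt T$ for every finite system $T$ equivalent to $S$.
\end{thm}
\begin{proof}
Take the groups $\Gamma$ and $N$ of Section \ref{sec:6} for $n=1$. Let $X=\{x_1,x_2\}$ and let $S$ be the kernel of the map $F(X)\to N$, $x_i\mapsto a_i$. Then $\Gamma[X]/\ncl\langle S\rangle=\Gamma*N$. This group is isomorphic, by an isomorphism fixing $\Gamma$, to the subgroup $\langle\Gamma,y^{-1}Ny\rangle$ of $\Gamma*\langle y\rangle$. So it is $\Gamma$-discriminated by $\Gamma$. By Lemma \ref{lem:disc}, the system $S$ is irreducible and $R(S)=\ncl\langle S\rangle$.

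Let $T$ be a finite system equivalent to $S$. Then $T\subseteq R(T)=\ncl\langle S\rangle$, so $T\subseteq\ncl\langle S_0\rangle$ for a finite subset $S_0$ of $S$. Evaluation at $\tilde a$ maps $F(X)$ onto $\wt N$ and $S$ onto $H$. By Lemma \ref{lem:Gj}, it maps $S_0$ into some $M_j$. The induced homomorphism
$$
\Gamma[X]\to\Gamma*G_j
$$
kills $T$. Its target is torsion-free, so it kills $\sqrt T$. It does not kill $S\subseteq R(T)$, because $M_j\ne H$.
\end{proof}

\end{document}
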